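\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\omep}{\omega(\ep)}
\newcommand{\sPMF}{\operatorname{PMF}}
\newcommand{\RPM}{\operatorname{\mathbb{RPM}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\loc}{_{\mathrm{loc}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the multi-scale structure of minimizers for the regularized Perona-Malik functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimizers of the singularly perturbed Perona-Malik functional in one dimension form microscopic staircases. Gobbino and Picenni proved that the vertical and the horizontal part of each step have cubic profiles, at two different scales.

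We give a short proof of both results. The vertical profile comes from the equality case in an estimate of Modica-Mortola type, and the horizontal profile from the integrated Euler-Lagrange equation. The argument also determines the coefficient of the horizontal profile that had been left open, so that no passage to subsequences is needed.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} 49J45, 35B25.
\end{abstract}

\section{Introduction}

The object of this paper is the fine structure, as $\ep\to0^+$, of minimizers of
\begin{equation}
\sPMF_{\ep}(u):=\int_{0}^{1}\left\{\ep^{10}|\log\ep|^{2}u''(x)^{2}+\log\left(1+u'(x)^{2}\right)+\beta(u(x)-f(x))^{2}\right\}dx,
\label{defn:PMF}
\end{equation}
where $\beta>0$ and $f\in C^1([0,1])$ are given. The logarithm, which is convex only for slopes in $[-1,1]$, is the Lagrangian behind the equation of P.~Perona and J.~Malik~\cite{PM}. The term with $u''$ corresponds to the fourth order regularization of that equation considered by E.~De~Giorgi~\cite{DG}, and the last term keeps $u$ close to $f$.

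\paragraph{\textmd{\textit{First order and higher order analysis}}}

M.~Gobbino and N.~Picenni showed in~\cite{GP1}, building on the Gamma-convergence results of~\cite{ABG,BF}, that minimizers look like staircases at the scale
\begin{equation*}
\omep:=\ep|\log\ep|^{1/2}.
\end{equation*}
More precisely, if $u_\ep$ minimizes (\ref{defn:PMF}) and $x_\ep\to x_0\in(0,1)$, then the limit points of
\begin{equation}
v_\ep(y):=\frac{u_{\ep}(x_{\ep}+\omep y)-u_{\ep}(x_{\ep})}{\omep}
\label{defn:vep}
\end{equation}
are staircases whose steps have an explicit length $2H$ and height $2V$.

In~\cite{GP2} (see also~\cite{Thesis}) the same authors described a single step when $f'(x_0)\neq0$.
\begin{itemize}
\item If the blow-up is centered in the middle of a vertical part, then $v_\ep(\ep^2y)$ converges to a cubic arc joining two constants.
\item If it is centered in the middle of a horizontal part, then $v_\ep(y)/\omep^2$ converges along subsequences to $\zeta_0y-\beta f'(x_0)y^3/6$ for some $\zeta_0\in\re$.
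\end{itemize}

For the first result, they split the domain according to the size of the slope, and single out one connected component of the steep region through a quantitative subadditivity inequality. For the second, they use one comparison argument to bound the oscillation, another to confine the slope to the convexity region, and then a boundary layer analysis for singular perturbations of convex functionals. We are not aware of a different proof. The later papers~\cite{BrFo} and~\cite{CFP} deal with Gamma-limits for perturbations of higher order and with the evolution problem, respectively.

\paragraph{\textmd{\textit{Contribution of this paper}}}

We prove both results without these tools, together with the version of the first one for arbitrary recovery sequences. We also obtain that
\begin{equation*}
\zeta_0=\frac56\,\beta f'(x_0)H^2.
\end{equation*}
Thus $\zeta_0$ depends neither on the subsequence nor on higher derivatives of $f$, which settles the questions raised in~\cite[Remark~3.4]{GP2}. The only result on (\ref{defn:PMF}) that we import is the staircase theorem of~\cite{GP1}, which is the starting point of~\cite{GP2} as well.

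\paragraph{\textmd{\textit{Brief explanation of the method}}}

In the vertical part we look at the maximum $M$ of the rescaled slope. Climbing a height $2V$ with slope at most $M$ costs at least $8V/M$, and bringing the slope from $0$ to $M$ and back costs at least $16M/3$ more. The minimum of the sum over $M$ is exactly the available energy, and the equality case identifies the profile.

In the horizontal part we look at the \emph{flux}
\begin{equation}
\sigma_\ep:=\frac{1}{\omep^2}\cdot\frac{v_\ep'}{1+(v_\ep')^2}-\ep^6v_\ep'''.
\label{defn:flux}
\end{equation}
By the Euler-Lagrange equation its derivative is bounded, even across the jumps, and has an explicit limit. Hence it is enough to compute the flux at one point. We do this inside a jump, where only the second term in (\ref{defn:flux}) survives and the profile is already known. Between two jumps only the first term survives, and the flux is asymptotic to $v_\ep'/\omep^2$.

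The individual devices are classical. The lower bound for the energy uses the trick of Modica and Mortola~\cite{MM}, much as in Sz.-Nagy's treatment~\cite{Nagy} of sharp interpolation inequalities. First integrals are a standard tool for one-dimensional phase transitions~\cite{CGS}, and the quadratic penalization in our last step comes from the theory of viscosity solutions~\cite{CIL}. The flux, and its uniform convergence, are central in the recent work of Caselli, Freguglia and Picenni on the evolution problem (see~\cite[Section~3]{CFP}).

\paragraph{\textmd{\textit{Structure of the paper}}}

We fix the setting in Section~\ref{sec:previous} and state the results in Section~\ref{sec:main}. After three elementary lemmas in Section~\ref{sec:lemmata}, we treat the vertical parts in Section~\ref{sec:vertical} and the horizontal parts in Section~\ref{sec:horiz}.

\section{Previous results -- The staircase scale}\label{sec:previous}

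All limits are taken as $\ep\to0^+$, and all estimates are meant for $\ep$ small enough.

\paragraph{\textmd{\textit{Functionals}}}

Let $u_\ep$ minimize (\ref{defn:PMF}) in $H^2((0,1))$, and let $v_\ep$ be given by (\ref{defn:vep}). With the notation of~\cite{GP2}, we set
\begin{gather*}
\RPM_\ep((a,b),v):=\int_a^b\left\{\ep^{6}v''(y)^{2}+\frac{1}{\omep^2}\log\left(1+v'(y)^{2}\right)\right\}dy,
\\
g_\ep(y):=\frac{f(x_\ep+\omep y)-u_\ep(x_\ep)}{\omep}.
\end{gather*}
A change of variables shows that, in every interval $(a,b)$ where it is defined, $v_\ep$ minimizes
\begin{equation}
\RPM_\ep((a,b),v)+\beta\int_a^b(v(y)-g_\ep(y))^2\,dy
\label{defn:RPMF}
\end{equation}
among all $v\in v_\ep+H^2_0((a,b))$.

\paragraph{\textmd{\textit{Strict convergence}}}

Convergence is \emph{strict} in $BV((a,b))$ when it holds in $L^1((a,b))$ and the total variations converge to the total variation of the limit. It is \emph{locally strict} when it is strict in each bounded interval at whose endpoints the limit is continuous. We use three standard consequences of strict convergence (see~\cite[Remark~2.8]{GP1}): the functions are uniformly bounded, they converge uniformly in compact intervals where the limit is continuous, and they converge strictly in subintervals whose endpoints are not jump points of the limit.

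\paragraph{\textmd{\textit{Staircases}}}

When $f'(x_0)\neq0$ we set
\begin{equation}
H:=\left(\frac{24}{\beta^{2}|f'(x_{0})|^{3}}\right)^{1/5},
\qquad
V:=f'(x_{0})H,
\qquad
S_{H,V}(y):=2V\left\lfloor\frac{y+H}{2H}\right\rfloor.
\label{defn:HV}
\end{equation}
The function $S_{H,V}$ vanishes in $(-H,H)$ and jumps by $2V$ at the odd multiples of $H$. We need the following part of~\cite[Theorem~2.9]{GP1}.

\begin{thmbibl}[Staircase theorem]\label{thm:BU}
Let $\beta>0$ and $f\in C^1([0,1])$. Let $\{u_\ep\}$ be a family of minimizers of (\ref{defn:PMF}), and let $x_\ep\to x_0\in(0,1)$ with $f'(x_0)\neq0$.

Then every sequence $\ep_n\to0^+$ has a subsequence along which, for some $\tau\in[-1,1]$,
\begin{equation}
\frac{u_\ep(x_\ep+\omep y)-f(x_\ep)}{\omep}\to S_{H,V}(y-H\tau)+V\tau
\qquad\text{locally strictly.}
\label{th:BU}
\end{equation}
\end{thmbibl}

We use this result only to control $g_\ep$. Since $f$ is of class $C^1$, we know that $g_\ep(y)-g_\ep(0)\to f'(x_0)y$ uniformly on bounded sets. The left-hand side of (\ref{th:BU}) is $v_\ep(y)-g_\ep(0)$. Hence, if $v_\ep$ converges locally strictly, then $g_\ep(0)$ is bounded, and so $g_\ep$ is uniformly bounded on bounded sets. If the limit of $v_\ep$ is $S_{H,V}$, then comparing jump points gives $\tau=0$. In this case $g_\ep(0)\to0$, and
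\begin{equation}
g_\ep(y)\to f'(x_0)y\qquad\text{uniformly on bounded sets.}
\label{th:gep}
\end{equation}

\section{Statement of the results -- The finer scales}\label{sec:main}

We begin with the profile of the vertical parts, as introduced in~\cite{GP2}.

\begin{defn}[Cubic connection]
Given $V\neq0$, we set $\Lambda:=\sqrt{3|V|/2}$ and
\begin{equation*}
C_{\Lambda,V}(y):=
\begin{cases}
\dfrac{V}{2\Lambda^3}(3\Lambda^2y-y^3) & \text{if }|y|\leq\Lambda,\\[2ex]
V\sgn(y) & \text{if }|y|\geq\Lambda.
\end{cases}
\end{equation*}
\end{defn}

The first statement is~\cite[Theorem~3.2]{GP2}.

\begin{thm}[Vertical parts]\label{thm:vertical}
In the setting of Theorem~\ref{thm:BU}, suppose that the blow-ups (\ref{defn:vep}) converge locally strictly to $S_{H,V}(y-H)+V$.

Then $v_\ep(\ep^2y)\to C_{\Lambda,V}(y)$ strongly in $H^2\loc(\re)$.
\end{thm}

The second one contains~\cite[Theorem~3.3]{GP2}, and identifies the limit.

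\begin{thm}[Horizontal parts]\label{thm:horizontal}
In the setting of Theorem~\ref{thm:BU}, suppose that the blow-ups (\ref{defn:vep}) converge locally strictly to $S_{H,V}(y)$.

Then for every interval $[a,b]\subseteq(-H,H)$ we have
\begin{equation*}
\frac{v_\ep(y)}{\omep^2}\to\frac{\beta f'(x_0)}{6}\left(5H^2y-y^3\right)
\qquad\text{in }C^1([a,b]).
\end{equation*}
\end{thm}

As in~\cite[Theorem~3.6]{GP2}, the vertical result is deduced from a statement in which minimality is replaced by a bound on the energy.

\begin{thm}[Recovery sequences at a jump]\label{thm:recovery}
Let $L$ and $V$ be positive real numbers, and let $\{v_\ep\}\subseteq H^2((-L,L))$ be any family with $v_\ep(0)=0$. Suppose that $v_\ep(y)\to V\sgn(y)$ strictly in $BV((-L,L))$, and that
\begin{equation}
\limsup_{\ep\to0^+}\RPM_\ep((-L,L),v_\ep)\leq\frac{16}{\sqrt3}\sqrt{2V}=\frac{32\Lambda}{3}.
\label{hp:energy}
\end{equation}

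Then $v_\ep(\ep^2y)\to C_{\Lambda,V}(y)$ strongly in $H^2\loc(\re)$.
\end{thm}

Since (\ref{defn:PMF}) is invariant when $(u,f)$ is replaced by $(-u,-f)$, from now on we assume that $f'(x_0)>0$, and hence $V>0$. The derivative of $C_{\Lambda,V}$ is then a truncated parabola $P$, with
\begin{equation}
P(y)=\left(\Lambda-\frac{y^2}{\Lambda}\right)_+,
\qquad
\int_\re P\,dy=\frac{4\Lambda^2}{3}=2V,
\qquad
\int_\re(P')^2\,dy=\frac{8\Lambda}{3}.
\label{defn:P}
\end{equation}

\section{Technical preliminaries}\label{sec:lemmata}

The first lemma is a standard interpolation inequality. It shows that, if the energy is bounded, slopes of order $\ep^{-2}$ require a definite amount of total variation.

\begin{lemma}[Maximal slope vs total variation]\label{lemma:slope}
Let $v\in H^2((a,b))$, and let $T$ be its total variation. Then
\begin{equation*}
\Big(\ep^2\max_{[a,b]}|v'|\Big)^{3/2}\leq
\left(\frac{\ep^2T}{b-a}\right)^{3/2}+\frac32\Big(T\cdot\RPM_\ep((a,b),v)\Big)^{1/2}.
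\end{equation*}
\end{lemma}

\begin{proof}
The minimum of $|v'|$ is at most $T/(b-a)$, and the oscillation of $|v'|^{3/2}$ is at most $\frac32\int_a^b|v'|^{1/2}|v''|\,dy$. It remains to apply the Cauchy-Schwarz inequality and multiply by $\ep^3$.
\end{proof}

In terms of the rescaled slope $p(y):=\ep^2v'(\ep^2y)$, the energy reads
\begin{equation}
\RPM_\ep((a,b),v)=\int_{a/\ep^2}^{b/\ep^2}\left\{(p')^2+W_\ep(p)\right\}dy,
\qquad
W_\ep(s):=\frac{\log(1+s^2/\ep^4)}{|\log\ep|}.
\label{defn:W}
\end{equation}
We observe that $W_\ep\to4$ uniformly on compact subsets of $\re\setminus\{0\}$.

\begin{lemma}[Linear bound from below]\label{lemma:linear}
Let $\lambda$ and $K$ be positive real numbers with $\lambda K<4$. Then, for $\ep$ small enough,
\begin{equation*}
W_\ep(s)\geq\lambda(|s|-\ep^3)\qquad\forall s\in[-K,K].
\end{equation*}
\end{lemma}

\begin{proof}
It suffices to show that $W_\ep(s)\geq\lambda s$ in $[\ep^3,K]$. Since $\log(1+t)\geq t/2$ in $[0,1]$, for $s\in[\ep^3,\ep^2]$ we have $W_\ep(s)\geq s/(2\ep|\log\ep|)\geq\lambda s$. The inequality holds also for $s=K$, because $W_\ep(K)\to4$, and therefore in the whole of $[\ep^2,K]$, where $W_\ep$ is concave.
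\end{proof}

The last lemma is known from the proofs in~\cite{GP1}, and is quoted as such in~\cite{GP2}. For completeness we prove it by comparison with the usual recovery sequence (see~\cite{ABG,BF}), corrected near the endpoints.

\begin{lemma}[Energy of one jump]\label{lemma:upper}
Under the assumptions of Theorem~\ref{thm:vertical}, inequality (\ref{hp:energy}) holds for every $L\in(0,2H)$.
\end{lemma}

\begin{proof}
In $(-2H,2H)$ the limit of $v_\ep$ is $V\sgn(y)$. Let us fix $L'\in(L,2H)$. By uniform convergence and the mean value theorem, there exist $a_\ep\in(-L',-L)$ and $b_\ep\in(L,L')$ such that $v_\ep'(a_\ep)\to0$ and $v_\ep'(b_\ep)\to0$. We define $z_\ep$ in $[a_\ep,b_\ep]$ by $z_\ep(a_\ep):=v_\ep(a_\ep)$ and
\begin{equation*}
z_\ep'(y):=\frac{\kappa_\ep}{\ep^2}P\left(\frac{y}{\ep^2}\right)
+v_\ep'(a_\ep)\left(1-\frac{y-a_\ep}{\ep^3}\right)_+
+v_\ep'(b_\ep)\left(1-\frac{b_\ep-y}{\ep^3}\right)_+,
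\end{equation*}
where $\kappa_\ep$ is chosen so that $z_\ep(b_\ep)=v_\ep(b_\ep)$. Then $\kappa_\ep\to1$ and $z_\ep-v_\ep\in H^2_0((a_\ep,b_\ep))$. The three terms have disjoint supports, so that (\ref{defn:P}) and (\ref{defn:W}) give
\begin{equation*}
\RPM_\ep((a_\ep,b_\ep),z_\ep)\leq
\frac{8\Lambda}{3}\kappa_\ep^2+2\Lambda W_\ep(\kappa_\ep\Lambda)+2\ep^3\left(1+\frac{\log2}{\omep^2}\right)\to\frac{32\Lambda}{3}.
\end{equation*}
The functions $z_\ep$, $v_\ep$, $g_\ep$ are uniformly bounded, and the $L^1$ norm of $z_\ep-v_\ep$ tends to $0$. Hence the last term in (\ref{defn:RPMF}) changes by $o(1)$ when $v_\ep$ is replaced by $z_\ep$, and the conclusion follows from the minimality of $v_\ep$.
\end{proof}

\section{Vertical parts -- Proof of Theorems~\ref{thm:recovery} and~\ref{thm:vertical}}\label{sec:vertical}

By Lemma~\ref{lemma:upper}, Theorem~\ref{thm:vertical} is a special case of Theorem~\ref{thm:recovery}, which we now prove. Since the limit is prescribed, we are free to pass to subsequences.

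\paragraph{\textmd{\textit{Centering at the steepest point}}}

Let $\ep^2t_\ep$ be a maximum point of $|v_\ep'|$ in $[-L,L]$. In the interval $I_\ep:=[-L/\ep^2-t_\ep,\,L/\ep^2-t_\ep]$ we consider
\begin{equation*}
w_\ep(y):=v_\ep(\ep^2(t_\ep+y)),\qquad p_\ep:=w_\ep'.
\end{equation*}
Strict convergence gives $\int_{I_\ep}|p_\ep|\,dy\to2V$. By Lemma~\ref{lemma:slope}, we can assume that $\max|p_\ep|=|p_\ep(0)|$ tends to a finite limit $M$.

Let $\lambda>0$ be such that $\lambda M<4$. By Lemma~\ref{lemma:linear}, applied with any $K\in(M,4/\lambda)$, the function
\begin{equation*}
R_\ep:=W_\ep(p_\ep)-\lambda(|p_\ep|-\ep^3)
\end{equation*}
is nonnegative in $I_\ep$. Since $\ep^3|I_\ep|\to0$, from (\ref{hp:energy}) and (\ref{defn:W}) we obtain that
\begin{equation}
\limsup_{\ep\to0^+}\int_{I_\ep}\left\{(p_\ep')^2+R_\ep\right\}dy\leq\frac{32\Lambda}{3}-2V\lambda.
\label{est:key}
\end{equation}
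In particular $M>0$, since otherwise $\lambda$ could be arbitrarily large.

In the region $L/2\leq|y|\leq L$ the total variation of $v_\ep$ tends to $0$, and hence $\ep^2v_\ep'\to0$ uniformly there by Lemma~\ref{lemma:slope}. Therefore $|\ep^2t_\ep|<L/2$, and the intervals $I_\ep$ invade $\re$. We can thus assume that $p_\ep\to p$, locally uniformly and weakly in $H^1\loc(\re)$. The integral of the negative part of $p_\ep$ is at most $\int_{-L}^L|v_\ep'|\,dy-v_\ep(L/2)+v_\ep(-L/2)$, which tends to $0$. It follows that
\begin{equation}
0\leq p\leq p(0)=M,
\qquad
\int_\re p\,dy\leq2V,
\qquad
\int_\re(p')^2\,dy\leq A:=\limsup_{\ep\to0^+}\int_{I_\ep}(p_\ep')^2\,dy.
\label{th:p}
\end{equation}

\paragraph{\textmd{\textit{The equality case}}}

Where $p>0$ we have $R_\ep\to4-\lambda p\geq4(1-p/M)$. We apply Fatou's lemma in (\ref{est:key}), and then we let $\lambda$ increase to $4/M$. Recalling that $2V=4\Lambda^2/3$, we find
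\begin{equation}
A+\int_{\{p>0\}}4\left(1-\frac pM\right)dy\leq
\frac{32\Lambda}{3}-\frac{8V}{M}=\frac{16M}{3}-\frac{16(M-\Lambda)^2}{3M}.
\label{est:above}
\end{equation}
On the other hand $p$ is integrable, and so it goes from $M$ to arbitrarily small values on both sides of the origin. Therefore
\begin{equation}
\begin{split}
\int_{\{p>0\}}\left\{(p')^2+4\left(1-\frac pM\right)\right\}dy
&\geq4\int_{\{p>0\}}|p'|\sqrt{1-\frac pM}\,dy\\
&\geq8\int_0^M\sqrt{1-\frac sM}\,ds=\frac{16M}{3}.
\end{split}
\label{est:below}
\end{equation}
Comparing (\ref{th:p}), (\ref{est:above}) and (\ref{est:below}), we deduce that
\begin{equation}
M=\Lambda,
\qquad
A=\int_\re(p')^2\,dy,
\qquad
|p'|=2\sqrt{1-p/\Lambda}\quad\text{a.e.\ in }\{p>0\}.
\label{th:equalities}
\end{equation}

Since $p'=0$ almost everywhere in $\{p=0\}$, the last equality shows that $\sqrt{\delta+1-p/\Lambda}$ is Lipschitz continuous with constant $1/\Lambda$ for every $\delta>0$, and hence also for $\delta=0$. As $p(0)=\Lambda$, this yields $1-p(y)/\Lambda\leq y^2/\Lambda^2$, so that $p\geq P$. But $\int_\re p\,dy\leq2V=\int_\re P\,dy$, and therefore $p=P$. Finally, the second equality in (\ref{th:equalities}) turns the weak convergence of $p_\ep'$ (extended by zero) in $L^2(\re)$ into strong convergence.

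\paragraph{\textmd{\textit{Back to the original center}}}

We now know that $p_\ep\to P$ uniformly in $[-\Lambda,\Lambda]$, and that $\int_{I_\ep}|p_\ep|\,dy\to\int_{-\Lambda}^\Lambda P\,dy$. Hence $\int_{I_\ep}|p_\ep-P|\,dy\to0$, and the oscillation of $w_\ep-C_{\Lambda,V}$ in $I_\ep$ tends to $0$. At the point $3L/(4\ep^2)-t_\ep$ this difference equals $v_\ep(3L/4)-V\to0$. Thus $w_\ep-C_{\Lambda,V}\to0$ uniformly in $I_\ep$, and also strongly in $H^2\loc(\re)$.

From $w_\ep(-t_\ep)=v_\ep(0)=0$ we get $C_{\Lambda,V}(-t_\ep)\to0$, namely $t_\ep\to0$. Since $v_\ep(\ep^2y)=w_\ep(y-t_\ep)$, the conclusion follows from the continuity of translations in $H^2\loc(\re)$.
\qed

\section{Horizontal parts -- Proof of Theorem~\ref{thm:horizontal}}\label{sec:horiz}

In terms of the flux (\ref{defn:flux}), the Euler-Lagrange equation of (\ref{defn:RPMF}) is
\begin{equation}
\sigma_\ep'=\beta(v_\ep-g_\ep).
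\label{eqn:EL}
\end{equation}
This holds at first in the sense of distributions, and it implies that $\sigma_\ep$ is of class $C^1$ and $v_\ep$ is of class $C^3$. Thanks to (\ref{th:gep}), the functions $\sigma_\ep'$ are uniformly bounded on bounded sets, and $\sigma_\ep'(y)\to-\beta f'(x_0)y$ for every $y\in(-H,H)$.

\paragraph{\textmd{\textit{The limit of the flux}}}

Since $v_\ep(0)=0$ and $v_\ep(2H)\to2V$, there exists $y_\ep\in(0,2H)$ with $v_\ep(y_\ep)=V$. Uniform convergence away from the jump forces $y_\ep\to H$. The blow-ups of $u_\ep$ centered at $x_\ep+\omep y_\ep$ are the functions $v_\ep(y_\ep+y)-V$, and they converge locally strictly to $S_{H,V}(y+H)-V=S_{H,V}(y-H)+V$. Applying Theorem~\ref{thm:vertical} to them, we obtain that
\begin{equation*}
p_\ep(y):=\ep^2v_\ep'(y_\ep+\ep^2y)\to P(y)\qquad\text{uniformly in }[-\Lambda,\Lambda].
\end{equation*}
In these variables (\ref{defn:flux}) becomes
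\begin{equation*}
\sigma_\ep(y_\ep+\ep^2y)=\frac{1}{|\log\ep|}\cdot\frac{p_\ep(y)}{\ep^4+p_\ep(y)^2}-p_\ep''(y).
\end{equation*}
In $(-\Lambda,\Lambda)$ the left-hand side is $\sigma_\ep(H)+o(1)$, uniformly in $y$. Since $P$ is positive in this interval, the right-hand side tends to $-P''=2/\Lambda$ in the sense of distributions. Hence $\sigma_\ep(H)\to2/\Lambda$.

From (\ref{defn:HV}) we have $(\beta f'(x_0)H^2)^2=24/V=36/\Lambda^2$, so that $2/\Lambda=\beta f'(x_0)H^2/3$. Integrating (\ref{eqn:EL}), we conclude that, uniformly in $[-H,H]$,
\begin{equation}
\sigma_\ep(y)\to\sigma_0(y):=\frac2\Lambda+\frac{\beta f'(x_0)}{2}(H^2-y^2)=\frac{\beta f'(x_0)}{6}(5H^2-3y^2).
\label{th:flux}
\end{equation}

\paragraph{\textmd{\textit{The slope tends to zero}}}

We claim that $v_\ep'\to0$ uniformly in $[-\ell,\ell]$ for every $\ell\in(0,H)$.

Let us fix $\ell'\in(\ell,H)$. By the mean value theorem there exist $a_\ep\in(-\ell',-\ell)$ and $b_\ep\in(\ell,\ell')$ such that $v_\ep'(a_\ep)\to0$ and $v_\ep'(b_\ep)\to0$. Let $N_\ep$ be the maximum of $|v_\ep'|$ in $[a_\ep,b_\ep]$. In $(-\ell',\ell')$ the total variation of $v_\ep$ tends to $0$, and its energy is bounded because of Lemma~\ref{lemma:upper}, applied to $v_\ep(y_\ep+y)-V$ with $L\in(H+\ell',2H)$. Thus Lemma~\ref{lemma:slope} gives
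\begin{equation}
\ep^2N_\ep\to0.
\label{th:N}
\end{equation}

Suppose that $N_\ep\geq c>0$ along a sequence. Then the maximum is attained at an interior point $m_\ep$, where $v_\ep''(m_\ep)=0$. We multiply (\ref{defn:flux}) by $2v_\ep''$ and integrate, obtaining
\begin{equation*}
\frac{\log(1+N_\ep^2)-\log(1+v_\ep'(a_\ep)^2)}{\omep^2}+\ep^6v_\ep''(a_\ep)^2
=2\Big[\sigma_\ep v_\ep'\Big]_{a_\ep}^{m_\ep}-2\int_{a_\ep}^{m_\ep}\sigma_\ep'v_\ep'\,dy.
\end{equation*}
Since $\sigma_\ep$ and $\sigma_\ep'$ are uniformly bounded, the right-hand side is at most $\Gamma N_\ep$ for some constant $\Gamma>0$. As $v_\ep'(a_\ep)\to0$ and $N_\ep\geq c$, we deduce that
\begin{equation*}
\log(1+N_\ep^2)\leq2\Gamma\,|\log\ep|\,\ep^2N_\ep.
\end{equation*}
The left-hand side is at least $\log(1+c^2)$, which forces $N_\ep\geq1/\ep$. But then the left-hand side is at least $2|\log\ep|$, and so $\ep^2N_\ep\geq1/\Gamma$. This contradicts (\ref{th:N}), and proves the claim.

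\paragraph{\textmd{\textit{From the flux to the slope}}}

Setting $q_\ep:=v_\ep'/\omep^2$, we rewrite (\ref{defn:flux}) as
\begin{equation}
q_\ep=\left(1+(v_\ep')^2\right)\left(\sigma_\ep+\ep^6\omep^2q_\ep''\right).
\label{eqn:q}
\end{equation}
Let us choose $\ell<H$ such that $[a,b]\subseteq(-\ell,\ell)$. Given $y\in[a,b]$ and a sign $s\in\{-1,1\}$, let $\xi$ be a maximum point in $[-\ell,\ell]$ of the function
\begin{equation*}
t\mapsto s\,q_\ep(t)-\frac{(t-y)^2}{\ep^3}.
\end{equation*}
By the previous step $|q_\ep|\leq1/\omep^2$ in $[-\ell,\ell]$, and comparison with $t=y$ shows that $(\xi-y)^2\leq2\ep^3/\omep^2\to0$. In particular $\xi$ is an interior point, and hence $s\,q_\ep''(\xi)\leq2/\ep^3$. From (\ref{eqn:q}), (\ref{th:flux}) and the previous step we obtain that
\begin{equation*}
s\,q_\ep(y)\leq s\,q_\ep(\xi)\leq\left(1+v_\ep'(\xi)^2\right)\left(s\,\sigma_\ep(\xi)+2\ep^3\omep^2\right)=s\,\sigma_0(y)+o(1),
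\end{equation*}
uniformly with respect to $y\in[a,b]$. Since this holds for both signs, $q_\ep\to\sigma_0$ uniformly in $[a,b]$.

Up to enlarging $[a,b]$ we can assume that it contains the origin, where $v_\ep$ vanishes. Therefore
\begin{equation*}
\frac{v_\ep(y)}{\omep^2}=\int_0^yq_\ep(t)\,dt\to\int_0^y\sigma_0(t)\,dt=\frac{\beta f'(x_0)}{6}\left(5H^2y-y^3\right)
\end{equation*}
in $C^1([a,b])$, as required.
\qed

\end{document}
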